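\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}

\title{On $\SOP_n$ as a pattern of inclusions between rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Many dividing lines in model theory are described by how the sets in a definable family overlap. Day and Mutchnik proved that $\SOP_n$, although defined by forbidding a cycle, has such a description: it holds exactly when some definable family contains a copy, under inclusion, of a certain poset $\Sigma_n$.

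We give a simpler proof, in which the copy of $\Sigma_n$ is written down in one line as a family of rectangles. The same argument realizes every countable poset of finite dimension and height at most $n$.

We also give a direct proof of their second theorem, that implications between positively straightly definable properties are witnessed by $\exists\forall$-formulas in countably categorical theories. This proof quotes only compactness and the Ryll-Nardzewski theorem.
\end{abstract}

\section{Introduction}

Classification theory sorts first-order theories by the configurations that their formulas can define. Often the configuration is a list of requirements that certain instances of a formula and its negation be consistent, and that others be inconsistent. Properties of this kind are the \textit{straightly definable} properties of \citet{shelah2000}. When the requirements prescribe exactly which instances imply which others, we obtain the \textit{poset definable} properties of \citet{gm}.

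The properties $\SOP_n$ of \citet{shelah1996} are not given in either form. \citet{gm} asked whether they are poset definable for $n\geq 4$, and \citet{bailetti} asked whether they are straightly definable. The main theorem of \citet{dm} settles both questions, by showing that $\SOP_n$ is defined by the strict product order $\Sigma_n$ on $n\times\omega$.

Most of their proof goes into obtaining $\Sigma_n$ from $\SOP_n$. They build an auxiliary partial order on $n$ copies of the model, check by cases that $\Sigma_n$ embeds into it, and then use a characterization from \citet{gm} to turn an interpreted poset into a definable family. We do without the auxiliary order. The family is
\[
X_{i,j}=B_i(a_{i+2^{-j}})\times B_i(a_{j+2^{-i}}),
\]
where $(a_q)_{q\in\bbQ}$ is a sequence witnessing $\SOP_n$ and $B_i(a)$ is the directed ball of radius $i$ about $a$. Every required inclusion comes from adding one edge to a walk. Every required non-inclusion is witnessed by the center of a rectangle.

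Several ingredients come from earlier work. Walks of bounded length are also what Day and Mutchnik use, and the directed distance attached to an $\SOP_n$ formula appears in \citet[Proposition B.5.9]{hanson}; see also \citet[Fact A.2]{mutchnik}. Describing a poset as an intersection of linear orders, here two, goes back to \citet{dushnik}. Moving two parameters in opposite directions to create an antichain is a device that \citet{gm} use for the order property. For the converse implication, from $\Sigma_n$ to $\SOP_n$, we keep the idea of Day and Mutchnik and only shorten the formula.

Day and Mutchnik prove a second theorem, which bounds the quantifier complexity of implications between positively straightly definable properties in countably categorical theories. Their argument adds infinitely many predicates, passes to a model companion using \citet{saracino}, shows that the first property survives, and brings the second property back using a preservation theorem of \citet{bbm}. We replace these steps by the construction of one substructure in which $\exists\forall$-formulas keep their meaning.

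\subsection{Outline}

Section \ref{definitions} contains the definitions. Section \ref{main section} proves the main theorem and gives a straight definition of $\SOP_n$. Section \ref{categorical section}, which is independent of Section \ref{main section}, treats countably categorical theories. Section \ref{questions} poses a question, and Appendix \ref{comparison} records two details for readers comparing our proof with the original.

\section{Patterns and posets}\label{definitions}

Theories are complete and have infinite models. Variables and parameters may be finite tuples, and $\bbM$ is a sufficiently saturated model of the theory $T$.

We view a formula $\varphi(x,y)$ with $|x|=|y|$ as a directed graph. A \textit{walk of length $k$} from $c_0$ to $c_k$ is a sequence $c_0,\dots,c_k$, possibly with repetitions, such that $\models\varphi(c_\ell,c_{\ell+1})$ for all $\ell<k$. It is \textit{closed} if $c_0=c_k$.

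\begin{definition}
For $n\geq 3$, the theory $T$ has $\SOP_n$ if some formula $\varphi(x,y)$ has no closed walk of length $n$, while there are $(a_i)_{i<\omega}$ with $\models\varphi(a_i,a_j)$ whenever $i<j$.
\end{definition}

\begin{definition}
Let $\Sigma$ be a poset. The theory $T$ has $\Sigma$-$\SOP$ if there are a formula $\psi(x,y)$ and parameters $(b_s)_{s\in\Sigma}$ with
\[
\psi(\bbM,b_s)\subseteq\psi(\bbM,b_t)\iff s\leq t.
\]
A property of theories is \textit{poset definable} if it is equivalent to $\Sigma$-$\SOP$ for some $\Sigma$.
\end{definition}

\begin{definition}
A \textit{straight pattern} on a countable set $S$ consists of two collections $\calC,\calI$ of pairs $(A^+,A^-)\neq(\emptyset,\emptyset)$ of subsets of $S$. It is \textit{positive} if every $A^-$ is empty. A formula $\psi(x,y)$ \textit{exhibits} the pattern if there are parameters $(b_s)_{s\in S}$ for which
\[
\{\psi(x,b_s):s\in A^+\}\cup\{\neg\psi(x,b_s):s\in A^-\}
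\]
is consistent when $(A^+,A^-)\in\calC$ and inconsistent when $(A^+,A^-)\in\calI$.

A property of theories is (\textit{positively}) \textit{straightly definable} if, for some (positive) straight pattern, it is equivalent to having a formula that exhibits the pattern. We regard the pattern as fixed, and say that such a formula exhibits the property.
\end{definition}

\section{Defining $\SOP_n$ with balls and rectangles}\label{main section}

We begin with the poset of \citet{dm}.

\begin{definition}
The poset $\Sigma_n$ consists of the pairs $(i,j)$ with $i<n$ and $j<\omega$, where $(i,j)<(i',j')$ means that both $i<i'$ and $j<j'$.
\end{definition}

\begin{theorem}[Day and Mutchnik]\label{main}
Let $n\geq 3$. The properties $\SOP_n$ and $\Sigma_n$-$\SOP$ hold of the same theories. In particular, $\SOP_n$ is poset definable.
\end{theorem}

\begin{proof}
Let $\varphi$ witness $\SOP_n$. Compactness gives $(a_q)_{q\in\bbQ}$ with $\models\varphi(a_p,a_q)$ for all $p<q$. Let $B_i(a)$ be the definable set of tuples from which there is a walk of length at most $i$ to $a$; it contains $a$. Then
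\begin{align}
i<i'\text{ and }p<q&\implies B_i(a_p)\subseteq B_{i'}(a_q),\label{grow}\\
i<n\text{ and }a_p\in B_i(a_q)&\implies p\leq q.\label{center}
\end{align}
For \eqref{grow}, append the edge from $a_p$ to $a_q$. For \eqref{center}, if $q<p$, then a walk of length $k<n$ from $a_p$ to $a_q$ could be closed up by $n-k$ increasing steps from $a_q$ to $a_p$.

For $(i,j)\in\Sigma_n$, put
\[
X_{i,j}=B_i(a_{i+2^{-j}})\times B_i(a_{j+2^{-i}}).
\]
These sets are all defined by instances of the formula
\[
\bigvee_{k<n}\bigl(z=z_k\wedge x_1\in B_k(y_1)\wedge x_2\in B_k(y_2)\bigr),
\]
in which the parameters $z,z_0,\dots,z_{n-1}$ select the radius. If $(i,j)<(i',j')$, then the radius and both indices increase, so $X_{i,j}\subseteq X_{i',j'}$ by \eqref{grow}. If $X_{i,j}\subseteq X_{i',j'}$, then \eqref{center}, applied to the center of $X_{i,j}$, gives
\[
i+2^{-j}\leq i'+2^{-j'}\qquad\text{and}\qquad j+2^{-i}\leq j'+2^{-i'}.
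\]
The powers of $2$ lie in $(0,1]$, so $i\leq i'$ and $j\leq j'$, and equality in either forces equality in the other. That is, $(i,j)\leq(i',j')$. This proves $\Sigma_n$-$\SOP$.

For the converse, let $\psi(x,y)$ and $(b_{i,j})$ witness $\Sigma_n$-$\SOP$. Write $y\sqsubseteq z$ for $\forall x(\psi(x,y)\to\psi(x,z))$, and let
\[
\pi(y_0\dots y_{n-1},\,z_0\dots z_{n-1}):=\ (z_0\not\sqsubseteq y_{n-1})\wedge\bigwedge_{i<n-1}(y_i\sqsubseteq z_{i+1}).
\]
The columns $\bar b_j=(b_{i,j})_{i<n}$ satisfy $\pi(\bar b_j,\bar b_{j'})$ for $j<j'$. In a closed $\pi$-walk $\bar c^{\,0},\dots,\bar c^{\,n-1},\bar c^{\,0}$, the first $n-1$ edges would give $c^0_0\sqsubseteq c^1_1\sqsubseteq\dots\sqsubseteq c^{n-1}_{n-1}$, and the last would give $c^0_0\not\sqsubseteq c^{n-1}_{n-1}$. So $\pi$ witnesses $\SOP_n$.
\end{proof}

An inclusion is an inconsistency condition and a non-inclusion is a consistency condition, so straight definability follows. In fact, for this conclusion the balls suffice on their own.

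\begin{theorem}[Day and Mutchnik]\label{straight}
Each property $\SOP_n$, $n\geq 3$, is straightly definable.
\end{theorem}

\begin{proof}
Take the straight pattern on $n\times\omega$ which asks of the sets $Y_{i,j}=\psi(\bbM,b_{i,j})$ that, for all $i<n-1$ and $j<j'$,
\[
Y_{i,j}\setminus Y_{i+1,j'}=\emptyset\qquad\text{and}\qquad Y_{0,j'}\setminus Y_{n-1,j}\neq\emptyset.
\]
Under $\SOP_n$, the sets $Y_{i,j}=B_i(a_j)$ satisfy these conditions by \eqref{grow} and \eqref{center}, and they are instances of one formula as before. Conversely, these conditions say exactly that $\pi(\bar b_j,\bar b_{j'})$ holds for $j<j'$, so they imply $\SOP_n$.
\end{proof}

The rectangles also show which features of $\Sigma_n$ matter. A poset has \textit{finite dimension} if its order is an intersection of finitely many linear orders, and \textit{height at most $n$} if its chains have at most $n$ elements.

\begin{corollary}\label{boxes}
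A theory with $\SOP_n$ has $\Sigma$-$\SOP$ for every countable poset $\Sigma$ of finite dimension and height at most $n$.
\end{corollary}

\begin{proof}
Countable linear orders embed in $\bbQ$, so there are injections $f_1,\dots,f_d\colon\Sigma\to\bbQ$ such that $s\leq t$ exactly when $f_k(s)\leq f_k(t)$ for all $k$. Let $h(s)<n$ be the greatest size of a chain strictly below $s$, and put $X_s=\prod_{k=1}^d B_{h(s)}(a_{f_k(s)})$. These sets are instances of one formula. By \eqref{grow}, $s<t$ implies $X_s\subseteq X_t$. By \eqref{center}, $X_s\subseteq X_t$ implies $s\leq t$.
\end{proof}

\section{Implications between patterns in countably categorical theories}\label{categorical section}

We turn to the other theorem of \citet{dm}. An \textit{$\exists\forall$-formula in $\varphi$} is an $\exists\forall$-formula of the language with equality and one predicate, interpreted as $\varphi$. Day and Mutchnik state the result with both properties positive; we will need this only of $Q$.

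\begin{theorem}[Day and Mutchnik]\label{complexity}
Let $P$ be straightly definable and $Q$ positively straightly definable, and assume that every countably categorical theory with $P$ has $Q$. If $\varphi$ exhibits $P$ in a countably categorical theory $T$, then some $\exists\forall$-formula in $\varphi$ exhibits $Q$ in $T$.
\end{theorem}

We use the theorem of Engeler, Ryll-Nardzewski and Svenonius; see \citet[Theorem 7.3.1]{hodges}.

\begin{fact}\label{rn}
For a countably infinite structure $M$ in a countable language, the following are equivalent: $\Th(M)$ is countably categorical; for each $k$, there are finitely many formulas in $k$ variables up to equivalence in $M$; for each $k$, the group $\mathrm{Aut}(M)$ has finitely many orbits on $M^k$.
\end{fact}

The next proposition is a form of the theorem of \citet{saracino}, one quantifier higher. We prove it directly, by the method of maximal types familiar from the study of existentially closed structures (compare \citealp{simmons} and \citealp{bhm}).

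\begin{proposition}\label{substructure}
Let $M$ be the countable model of a countably categorical theory in a relational language. Then $M$ has an infinite substructure $N$ such that:
\begin{enumerate}
\item[(a)] $M$ and $N$ satisfy the same $\exists\forall$-sentences with parameters from $N$;
\item[(b)] $\Th(N)$ is countably categorical, and in $N$ every formula is equivalent to an $\exists\forall$-formula.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to equivalence, $\exists\forall$-formulas are closed under $\wedge$, $\vee$ and $\exists$. Let $t(a)$ be the set of $\exists\forall$-formulas that the tuple $a$ satisfies in $M$. By Fact \ref{rn}, there are finitely many such sets for each length of $a$, and $t(a)$ is equivalent in $M$ to a single formula $\theta_a\in t(a)$. Since $\exists y\,\theta_{ab}(x,y)\in t(a)$,
\begin{equation}\label{extend}
\text{if $t(a)\subseteq t(a')$, then for every $b$ there is $b'$ with $t(ab)\subseteq t(a'b')$.}
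\end{equation}

Call $a$ \textit{maximal} if $t(a)$ is maximal under inclusion among tuples of its length. Maximality survives permuting and repeating entries and, by \eqref{extend}, deleting them. Moreover, if $a$ is maximal and $b$ is arbitrary, there is a maximal tuple $ac$ with $t(ab)\subseteq t(ac)$. Indeed, choose a maximal $a'b'$ with $t(ab)\subseteq t(a'b')$. Then $t(a')=t(a)$, so \eqref{extend} gives $c$ with $t(a'b')\subseteq t(ac)$.

Start from the empty tuple and make $\omega$ such extensions, attending in turn to each $\exists\forall$-formula over the elements chosen. We obtain a set $N$, all of whose tuples are maximal, with the following witness property: every nonempty set defined in $M$ by an $\exists\forall$-formula over $N$ contains a tuple from $N$. In particular, $N$ is infinite. The witness property shows that $M$ and $N$ agree on existential formulas, and hence on universal ones. Applying it once more gives (a).

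For (b), let $a,b,c$ be tuples from $N$ with $t(a)=t(b)$. By \eqref{extend} and the witness property, there is $d$ in $N$ with $M\models\theta_{ac}(b,d)$, and then $t(ac)=t(bd)$ by maximality. By back-and-forth, some automorphism of $N$ sends $a$ to $b$. Together with (a) and maximality, this shows that $\theta_a$ defines the orbit of $a$ in $N$. So there are finitely many orbits in each length, and every $\emptyset$-definable relation is defined by a finite disjunction of formulas $\theta_a$. Now apply Fact \ref{rn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}]
Let $M$ be the reduct of the countable model of $T$ to the relation $\varphi$. Its theory is countably categorical by Fact \ref{rn}, so we may take $N$ as in Proposition \ref{substructure}. Recall that, by compactness, whether given parameters exhibit a pattern depends only on which finite sets of instances and negated instances are consistent.

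The consistency of finitely many instances of $\varphi$ and $\neg\varphi$ is an existential condition on the parameters, and their inconsistency is a universal one. Consider all such conditions satisfied by a sequence witnessing $P$. That finitely many of them can be met is an $\exists\forall$-sentence true in $M$, and so in $N$. By compactness, $\Th(N)$ has $P$.

By (b) and the hypothesis, some $\exists\forall$-formula $\psi(x,y)$ exhibits $Q$ in $\Th(N)$. As $Q$ is positive, this is guaranteed by a set of conditions on the parameters, finitely satisfiable in $N$, each of which is a formula $\exists x\bigwedge_{s\in F}\psi(x,y_s)$ with $F$ finite, or the negation of one. These are $\exists\forall$-formulas and their negations, so by (a) the set is finitely satisfiable in $M$. By compactness, $\psi$ exhibits $Q$ in $T$.
\end{proof}

\section{An open question}\label{questions}

By Theorem \ref{main} and Corollary \ref{boxes}, every countable poset of finite dimension and height $n$ that contains $\Sigma_n$ defines $\SOP_n$. Finite dimension cannot be dropped. The independence property is defined by a poset of height $2$ \citep{gm}, which may be taken countable by compactness, while dense linear orders have every $\SOP_n$ and lack the independence property. This suggests a restricted form of the problem of \citet{gm} of deciding when two posets define the same property.

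\begin{question}
Which properties of theories have the form $\Sigma$-$\SOP$ for a poset $\Sigma$ of finite dimension and finite height?
\end{question}

\appendix

\section{Two details in the original proof}\label{comparison}

We refer to the June 2026 version of \citet{dm}. Neither point affects the truth of their theorem.

First, their auxiliary order puts $(i,b)$ below $(i',b')$ when $i<i'$ and there is a walk of length exactly $i'-i$ from $b$ to $b'$, and they send $(i,j)$ to $(i,a_j)$. For a column of $\Sigma_n$ to remain an antichain, $a_j$ must lie on no closed walk of positive length less than $n$. The definition of $\SOP_n$ does not ensure this. For example, join each point of $(\bbQ,<)$ to its own new vertex by edges in both directions: there is no closed walk of length $3$, but every point lies on one of length $2$. Sending $(i,j)$ to $(i,a_{nj-i})$ repairs their argument. In our proof short closed walks are harmless, since \eqref{center} permits $p=q$.

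Second, their version of $\pi$ has $n(n-1)$ conjuncts, of which the negative ones are printed, in our notation, as $y_m\not\sqsubseteq z_\ell$ for $\ell<m$. The contradiction needs the opposite non-inclusion $z_0\not\sqsubseteq y_{n-1}$, which is the one used above.

\end{document}
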